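\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Met}{\mathcal M\mathrm{et}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ke}{\operatorname{Ke}}
\newcommand{\ord}{\operatorname{ord}}

\title[Extra automorphisms of invariant gradient vector fields]
{Invariant gradient vector fields have no extra automorphisms outside a closed set of infinite codimension}
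\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $\Gamma$ act effectively on a closed connected manifold $M$ of dimension at least two, preserving a Morse function $f$. We find an open set of $\Gamma$-invariant metrics, with complement of infinite codimension, for which every $C^1$ diffeomorphism commuting with some nonzero time of the gradient flow of $f$ is an element of $\Gamma$ composed with a time of the flow. In particular this holds on an open and dense set, which answers a question of Mundet i Riera. We show by an example that the set of all metrics with this property need not be open. We also prove a genericity theorem for smooth automorphisms on noncompact manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector field invariant under a finite group has some unavoidable symmetries: the elements of the group, the times of its own flow, and their compositions. Mundet i Riera \cite{M} proved that a residual set of invariant gradient vector fields on a closed connected manifold have no other symmetries, and he asked whether this is true on an open and dense set. We prove that it is. In dimension at least two we prove more: any finite dimensional family of metrics can be pushed off the closure of the set of exceptions.

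To state the results, let $M$ be a connected smooth manifold without boundary, of dimension $n\geq2$. Let a finite group $\Gamma$ act smoothly and effectively on $M$, and let $f$ be a $\Gamma$-invariant Morse function. Write $\cT$ for the space of smooth $\Gamma$-invariant symmetric $2$-tensors, with the $C^\infty$ topology, and $\Met^\Gamma\subset\cT$ for the set of Riemannian metrics. For $g\in\Met^\Gamma$ let $\Phi_t=\Phi^g_t$ be the flow of the gradient $\nabla^gf$, and let $\Aut(\nabla^gf)$ be the group of smooth diffeomorphisms preserving $\nabla^gf$.

We call the diffeomorphisms $\gamma\Phi^g_t$, with $\gamma\in\Gamma$ and $t\in\RR$, \emph{standard}. We say that $g$ is \emph{rigid} if every $C^1$ diffeomorphism of $M$ that commutes with $\Phi^g_T$ for some $T\neq0$ is standard. If $g$ is rigid then in particular $\Aut(\nabla^gf)=\Gamma\times\RR$.

\begin{theorem}\label{thm:main}
Suppose that $M$ is compact, and let $\Met_f\subset\Met^\Gamma$ be the interior of the set of rigid metrics. The complement of $\Met_f$ has infinite codimension, in the following sense. For any smooth family $(g_u)_{u\in\Lambda}$ in $\Met^\Gamma$, where $\Lambda$ is a compact manifold of any dimension, possibly with boundary, there are arbitrarily small $w\in\cT$ such that
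$$g_u+w\in\Met_f\qquad\text{for every }u\in\Lambda.$$
In particular $\Met_f$ is open and dense in $\Met^\Gamma$, and it is weakly contractible.
\end{theorem}

For comparison, \cite[Theorem 1.1]{M} gives a residual set of metrics, and it concerns smooth diffeomorphisms commuting with the whole flow. The circle is covered by \cite[Theorem 2.1]{M}, so $\Aut(\nabla^gf)=\Gamma\times\RR$ now holds on an open and dense set in every positive dimension.

Infinite codimension fails on the circle. If $\Gamma$ is trivial and $f$ has two critical points, the hypersurface where the invariant $\chi$ of \cite[\S2]{M} vanishes consists of metrics with an orientation reversing automorphism. Also, $C^1$ cannot be weakened to bi-Lipschitz. Let $\ZZ/3$ rotate $S^2$ and let $f$ be the height. For any invariant metric the flow is conjugate to a flow of homotheties near each pole. Sliding each integral curve along itself, by a time depending smoothly on the curve, is then a bi-Lipschitz map commuting with the flow. Finally, one has to pass to the interior in Theorem \ref{thm:main}:

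\begin{theorem}\label{thm:example}
Let $\Gamma$ be trivial. There exist a closed connected surface, a Morse function $f$ on it, and a smooth family of metrics $(g_\epsilon)_{|\epsilon|\leq1}$ such that $g_0$ is rigid, while $\nabla^{g_\epsilon}f$ has a smooth nonstandard automorphism for every $\epsilon\neq0$.
\end{theorem}

It is also suggested in \cite{M} that the theorem proved there should extend to most proper Morse functions on open manifolds. We confirm this for functions bounded below. Here we only treat smooth automorphisms, and we make no claim about codimension.

\begin{theorem}\label{thm:open}
Suppose that $M$ is not compact, and that $f$ is proper, bounded below, and has at least two critical points. Give $\Met^\Gamma$ the strong (Whitney) $C^\infty$ topology. The set of $g$ such that $\nabla^gf$ is complete and $\Aut(\nabla^gf)\neq\Gamma\times\RR$ is meagre. It is nowhere dense if $f$ has finitely many critical points.
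\end{theorem}

The function $\|v\|^2$ on $\RR^n$, discussed in \cite{M}, shows that one critical point is not enough. Nor can the bound on $f$ be dropped. If there are finitely many critical points and $f$ maps some integral curve onto $\RR$, then there is a tube of such curves. The tube persists under perturbation, and sliding along its curves gives nonstandard automorphisms.

These questions descend from Smale's problem on centralizers. The use of normal forms at sinks goes back to Kopell \cite{K} and was developed by Palis and Yoccoz \cite{PY}. For trivial $\Gamma$ the closest results are the following. Bakker, Fisher and Hasselblatt \cite{BFH} prove that an open and dense set of smooth Axiom A flows without cycles, having a fixed or periodic sink or source, commute with no smooth diffeomorphism outside the flow. Obata \cite{O} proves that a $C^1$-generic Axiom A flow commutes with no $C^1$ diffeomorphism outside the flow. These arguments do not apply directly in the presence of $\Gamma$, which can force both multiple eigenvalues and nontransverse saddle connections. As far as we know, infinite codimension is new even for trivial $\Gamma$. We do not address Problems A and B of \cite{M}, on arbitrary invariant vector fields and diffeomorphisms.

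\subsection{Main ideas of the proof}
Openness is delicate because automorphisms of a convergent sequence of vector fields may diverge, as they do in Theorem \ref{thm:example}. We do not try to bound them.

In normal form coordinates, a $C^1$ symmetry is affine along the fastest lines at a source, and it acts linearly on the slowest coordinates at a sink. If it is not standard, then $m$ points on such a line give $m$ independent equations on the travel times of $2m$ integral curves. These equations involve only $6n+1$ unknown parameters, however large $m$ is (Section \ref{s:witness}).

The $2m$ curves may come arbitrarily close to saddles and to each other. Near the saddles we construct charts in which the passage of the flow is described exactly by formulas built from polynomials and exponentials (Section \ref{s:models}). Between critical points we replace the transition maps by interpolating polynomials, which behave well when the curves collide (Section \ref{s:interpolation}). The equations then define a set of large codimension in a finite dimensional space, and this set is definable in an o-minimal structure. Its closure therefore has the same codimension, and transversality finishes the proof (Section \ref{s:proof}).

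Splitting a flow into explicit passages near singular points and generic regular transitions is the strategy of Ilyashenko and Yakovenko for polycycles \cite{IY2}. Interpolation was used to handle colliding points by Grigoriev and Yakovenko \cite{GY}, and Kergin interpolation serves this purpose in \cite{AL,GS}.

Theorem \ref{thm:example} is proved in Section \ref{s:example}, and Theorem \ref{thm:open} in Section \ref{s:open}. The first appendix proves a perturbation lemma, and the second lists the notation.

\section{Proof of Theorem \ref{thm:example}}\label{s:example}

We will use a formula for realizing perturbations as gradients (compare \cite[Appendix A]{M}). Let $X=\nabla^gf$ and let $Y$ be a vector field with compact support disjoint from the critical set $\Crit(f)$. For small $\delta$ the tensor
\begin{equation}\label{eq:dual}
g^{-1}+\delta\left(\frac{X\otimes Y+Y\otimes X}{df(X)}-\frac{df(Y)\,X\otimes X}{df(X)^2}\right)
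\end{equation}
is dual to a Riemannian metric. Contracting with $df$ shows that the gradient of $f$ for this metric is $X+\delta Y$.

\subsection{The family}
Let $M\subset(\RP^1)^3$ be the closure of $\{z=xy\}$. Inspecting the eight affine charts shows that it is a smooth connected surface. On $\RP^1$ the field $x\partial_x$ is the gradient of $h(x)=x^2/(1+x^2)$ for the metric $2dx^2/(1+x^2)^2$. The field $X=x\partial_x+y\partial_y+2z\partial_z$ is tangent to $M$, so on $M$ it is the gradient of $f=h(x)+h(y)+2h(z)$. It has six zeroes on $M$:
\begin{itemize}
\item a source $(0,0,0)$ and a sink $(\infty,\infty,\infty)$, where it is $\pm$ the radial field in the coordinates $(x,y)$ and $(1/x,1/y)$ respectively;
\item saddles $(\infty,0,0)$ and $(0,\infty,0)$, with eigenvalues $-1,2$;
\item saddles $(\infty,0,\infty)$ and $(0,\infty,\infty)$, with eigenvalues $-2,1$.
\end{itemize}
Hence $f$ is Morse. Identify $\{0<z<\infty\}$ with $\RR\times\RP^1$ by $(x,y,z)=(e^tu,e^t/u,e^{2t})$, so that $X=\partial_t$. Take $\beta\in C^\infty_c(\RR)$ with integral $1$ and a small $\delta>0$, and put
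$$X_\epsilon=X+\delta\beta(t)(1-\epsilon u^2)\partial_u,\qquad|\epsilon|\leq1.$$
By \eqref{eq:dual}, $X_\epsilon=\nabla^{g_\epsilon}f$ for a smooth family of metrics. For $\epsilon\neq0$ the involution $(x,y,z)\mapsto(y/\epsilon,\epsilon x,z)$ preserves $X$ and acts by $(t,u)\mapsto(t,1/(\epsilon u))$, so it preserves $X_\epsilon$. It moves the saddles, so it is not standard.

\subsection{The metric $g_0$ is rigid}
Extend the above coordinates at the source and at the sink to their basins using the flow of $X_0$. Let $\phi$ be a $C^1$ diffeomorphism commuting with a nonzero time of this flow. In both charts $\phi$ commutes with a homothety, so it is linear. It preserves each of the two pairs of saddles, since their eigenvalues differ. Hence it preserves the union of the coordinate axes in each chart, and is given there by a monomial matrix.

Replace the two coordinates at the sink by their reciprocals. Then $\phi$ is still given by monomial matrices, $A$ at the source and $A'$ at the sink. They satisfy $HA=A'H$ on a dense open subset of $\RR^2$, where the change of charts $H$ is the identity on $\{xy<0\}$ and is $(t,u)\mapsto(t,u+\delta)$ on $\{xy>0\}$.

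A monomial matrix preserving $\{xy>0\}$ acts there by $(t,u)\mapsto(t+t_0,\lambda u^{\pm1})$. If $A$ changed the sign of $xy$, then $H$ would equal $A'A^{-1}$ on $\{xy>0\}$, which is impossible. So $A$ preserves the sign, and looking at $\{xy<0\}$ gives $A=A'$. Thus $u\mapsto\lambda u^{\pm1}$ commutes with $u\mapsto u+\delta$, and it must be the identity. Therefore $\phi=\Phi_{t_0}$ on the basin of the source, which is dense. \qed

\section{Equivariant local models for families}\label{s:models}

\subsection{Preliminaries}
A set or map is \emph{definable} if it is first order definable, with real parameters, in $(\RR,+,\cdot,<,\exp)$. By Wilkie's theorem \cite{Wi} this structure is o-minimal. We use the following consequences \cite{vdD}. A definable set is a finite union of $C^1$ submanifolds. Its closure is definable and has the same dimension. Definable maps do not increase dimension. If the fibres of a definable map $Z\to\RR^j$ have dimension at most $d$, then $\dim Z\leq j+d$.

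We return to general $M,\Gamma,f$. Fix $g_0\in\Met^\Gamma$, an integer $r\geq2$, and a finite invariant set of critical points, which is all of $\Crit(f)$ when $M$ is compact. For $s$ in this set give $V_s=T_sM$ the inner product $g_0(s)$, and let $S=D\nabla^{g_0}f(s)$. The equivariant Morse lemma \cite{Wa} identifies a neighborhood of $s$ with a ball in $V_s$ on which
$$f=f(s)+Q(z),\qquad Q(z)=\tfrac12\langle Sz,z\rangle,\qquad \nabla^gf(z)=g(z)^{-1}Sz.$$
We choose these \emph{Morse balls} compatibly with $\Gamma$ and with disjoint closures.

Let $N$ be a large integer, to be fixed in Lemma \ref{lem:charts}, and let $K=N+r+1$. Closeness of metrics and differentiability in $g$ refer to the Banach space of invariant $C^K$ tensors. If $M$ is not compact, we take these tensors over a compact invariant domain containing all the objects considered. Let $a=a(g)$ be the collection of $N$-jets of $g$ at the chosen critical points. It lies in the finite dimensional vector space $\cA=a(\cT)$. We always keep $a$ in a small ball around $a_0=a(g_0)$, whose radius may depend on $N$.

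\subsection{The polynomial maps $\xi$, $\Psi_t$ and $F_t$}
The following is a version of the Poincar\'e--Dulac normal form with parameters; compare \cite{IY1}. We make no assumption on resonances.

Let $J$ be the algebra of $N$-jets of functions vanishing at $0\in V_s$. The field $\nabla^gf$ induces a derivation $B_a$ of $J$, depending rationally on $a$. Its eigenvalues are sums of eigenvalues of $D\nabla^gf(s)$, so they are real. For each eigenvalue $\sigma$ of $B_{a_0}$, let $J_\sigma(a)$ be the sum of the generalized eigenspaces of $B_a$ with eigenvalue close to $\sigma$. Then $J=\bigoplus_\sigma J_\sigma(a)$, and the projections are analytic and semialgebraic in $a$.

Take linear coordinates $z_1,\dots,z_n$ diagonalizing $S$, with eigenvalues $\lambda_1,\dots,\lambda_n$. The \emph{weight} of the monomial $z^\alpha$ is $\sum\alpha_i\lambda_i$. Let $\xi_i$ be the projection of $z_i$ to $J_{\lambda_i}(a)$, viewed as a polynomial of degree at most $N$. The map $\xi=(\xi_1,\dots,\xi_n):V_s\to V_s$ is $\Gamma_s$-equivariant, and $D\xi(0)=\Id$ when $a=a_0$.

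The products $\xi^\alpha$ with $1\leq|\alpha|\leq N$ form a basis of $J$. By the Leibniz rule those of weight $\sigma$ lie in $J_\sigma(a)$, so they form a basis of $J_\sigma(a)$. Hence there is a unique polynomial map $\Psi_t:V_s\to V_s$ of degree at most $N$, whose $i$-th component $\Psi^i_t$ contains only nonconstant monomials of weight $\lambda_i$, such that
$$e^{tB_a}\xi_i=\Psi_t^i(\xi)\quad\text{in }J.$$
Put $F_t=\Psi_t\circ\xi$. We have $D\Psi_t(0)=e^{tL}$, where $L$ is conjugate to $D\nabla^gf(s)$, commutes with $S$, and is close to $S$.

The coefficients of $\Psi^i_t$ are entries of $\exp(tM_i(a))$, where $M_i(a)$ is the matrix of $B_a$ on $J_{\lambda_i}(a)$ in the above basis. This has two consequences.

First, $\Psi_t(z)$ and $F_t(z)$ are \emph{definable functions of $(a,t,z)$}. Indeed, by the Jordan decomposition, the exponential is definable on matrices with real eigenvalues.

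Second, the only eigenvalue of $M_i(a_0)$ is $\lambda_i$, so $\|M_i(a)\|<|\lambda_i|+1$ in a suitable operator norm. Thus the coefficients of $F_t$, and their derivatives of order at most $r$ in $(a,t)$, are
\begin{equation}\label{eq:growth}
O\big(e^{(\max|\lambda_i|+2)|t|}\big).
\end{equation}
Note that the exponent does not depend on $N$.

\subsection{The charts $E^-$ and $E^+$}
Let $U^\pm=\{z\in V_s:|z|<\varepsilon,\ \pm Q(z)>0\}$. For $z\in U^-$ let $\tau(z)\in(0,\infty]$ be the time that the forward integral curve of $z$ takes to reach the level $f(s)$. For $z\in U^+$ define $\tau(z)$ in the same way using the backward curve. We use Sternberg's limit formula \cite{St}, stopped at the critical level.

\begin{lemma}\label{lem:charts}
For $N$ large there are $\varepsilon>0$ and a neighborhood $\cU$ of $g_0$ such that
$$E^-(z)=\lim_{t\uparrow\tau(z)}F_{-t}(\Phi^g_tz),\qquad
E^+(z)=\lim_{t\uparrow\tau(z)}F_{t}(\Phi^g_{-t}z)$$
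are $C^r$ functions of $(g,z)$ on $\cU\times U^-$ and $\cU\times U^+$ respectively. Moreover:
\begin{enumerate}
\item For each $g$, the maps $E^\pm$ are nowhere vanishing equivariant local diffeomorphisms. They depend only on the restriction of $g$ to the Morse ball.
\item If $\tau(z)=\infty$, then the $r$-jets at $z$ converge as well.
\item If $s$ is a sink, $E^-$ extends to a $C^r$ local diffeomorphism at $0$, with $E^-(0)=0$. The same holds for $E^+$ at a source.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we only treat $E^-$. Below, $\kappa$ and $C$ denote positive constants depending on $g_0$ and $r$ but not on $N$. The constants implicit in $O(\cdot)$ may depend on $N$.

Let $z^-$ be the component of $z$ in the negative eigenspaces of $S$. On $\{Q\leq0\}$ we have $|z|\leq C|z^-|$. So for small $z$ in this cone, and $g$ close to $g_0$, we have $\frac{d}{dt}|z^-|^2\leq-2\kappa|z^-|^2$ along the flow. It follows that
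\begin{equation}\label{eq:decay}
e^{-Ct}|z|\leq|\Phi_tz|\leq Ce^{-\kappa t}|z|\qquad(z\in U^-,\ 0\leq t\leq\tau(z)),
\end{equation}
and these arcs stay in the Morse ball. By Gronwall's inequality, the derivatives of $\Phi_t^gz$ of order at most $r$ in $(g,z,t)$ are $O(e^{Ct})$ along them. Also $\partial_tQ(\Phi_tz)=|\nabla^gf|_g^2\geq\kappa|\Phi_tz|^2$. By implicit differentiation of $Q(\Phi_\tau z)=0$, the function $\tau$ is $C^r$ in $(g,z)$ where it is finite, with derivatives $O((e^\tau/|z|)^C)$.

We have $\frac{d}{dt}F_{-t}(\Phi_tz)=R_t(\Phi_tz)$, where
$$R_t(z)=\partial_t\big(F_{-t}(z)\big)+DF_{-t}(z)\,\nabla^gf(z).$$
The $N$-jet of $F_{-t}$ at $0$ is $e^{-tB_a}\xi$, so the $N$-jet of $R_t$ at $0$ vanishes for all $g$ and $t$. By Taylor's formula, \eqref{eq:growth} and \eqref{eq:decay}, the derivatives of $R_t(\Phi_tz)$ of order at most $r$ in $(g,z,t)$ are
\begin{equation}\label{eq:remainder}
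O\big(e^{Ct}(e^{-\kappa t}|z|)^{N+1-r}\big)\qquad(0\leq t\leq\tau(z)).
\end{equation}
Choose a smooth $\beta$ supported in $[-1,1]$ with $\sum_{j\geq0}\beta(t-j)=1$ for $t\geq0$. Then
$$E^-(z)=\xi(z)+\sum_{j\geq0}I_j,\qquad I_j=\int_0^{\tau(z)}\beta(t-j)R_t(\Phi_tz)\,dt.$$
Each $I_j$ is $C^r$ on the open sets $\{\tau<\infty\}$ and $\{\tau>j+1\}$, which cover $\cU\times U^-$. Derivatives of $\tau$ enter the derivatives of $I_j$ only where $|\tau-j|\leq1$. So the derivatives of $I_j$ of order at most $r$ are
$$O\big((e^j/|z|)^C(e^{-\kappa j}|z|)^{N+1-r}\big).$$
For $N$ large this is $O(e^{-j}|z|^2)$. Hence the series converges in $C^r$, and $E^--\xi$ and its derivatives are $O(|z|^2)$. Shrinking $\varepsilon$ gives (1), and (2) follows from \eqref{eq:remainder}. At a sink $\tau\equiv\infty$, so the argument applies on the whole ball $\{|z|<\varepsilon\}$. This gives (3).
\end{proof}

\subsection{Sinks and sources}
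Let $s$ be a sink or a source, and let $W(s)$ be its basin, that is, its stable or unstable manifold. Assume that $\nabla^gf$ is complete. We take $N\geq\max|\lambda_i|/\min|\lambda_i|$.

The polynomial maps whose $i$-th component has weight $\lambda_i$ for all $i$ are those commuting with every $e^{tS}$. They are closed under composition and have degree at most $N$. So $\Psi_t$ is a flow, and the chart in Lemma \ref{lem:charts}(3) conjugates $\Phi_t$ to $\Psi_t$. The basin of $0$ for $\Psi_t$ is open and invariant under $e^{tS}$, so it is all of $V_s$. Extending the chart by the flows, we get a $C^r$ diffeomorphism
$$E_s:W(s)\to V_s,\qquad E_s\Phi_t=\Psi_tE_s.$$

Let $\lambda$ and $\mu$ be the eigenvalues of $L$ of largest and smallest absolute value. Call $v\in V_s$ \emph{fast} if $Lv=\lambda v$, and call $\eta\in V_s^*$ \emph{slow} if $\eta L=\mu\eta$. Since $L$ commutes with $S$ and is close to it, such $v$ and $\eta$ belong to the corresponding extreme eigenspaces of $S$ and of its transpose. Variables of largest absolute weight occur only linearly in $\Psi_t$, and the components of $\Psi_t$ of smallest absolute weight are linear. Hence
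\begin{equation}\label{eq:fastslow}
D\Psi_t(z)v=e^{\lambda t}v,\qquad \eta(\Psi_tz)=e^{\mu t}\eta(z).
\end{equation}

\section{Metrics that are not rigid}\label{s:witness}

In this section $\nabla^gf$ is complete.

\begin{lemma}\label{lem:glue}
Let $\phi$ be a $C^1$ diffeomorphism of $M$. Suppose that $M$ has a locally finite cover by closed sets, on each of which $\phi$ agrees with a standard diffeomorphism. Then $\phi$ is standard.
\end{lemma}

\begin{proof}
The pair $(\gamma,t)$ is determined by the $1$-jet of $\gamma\Phi_t$ at any point. Indeed, suppose that $\gamma\Phi_t$ has the $1$-jet of the identity at $x$. Then so does $\Phi_{|\Gamma|t}$, which forces $t=0$ because $f$ is Morse. Then $\gamma$ is an isometry with trivial $1$-jet, so $\gamma=1$.

The closures of the interiors of the given sets still cover $M$. On each of them $\phi$ has the same $1$-jets as a standard diffeomorphism. If two of them meet, the two standard diffeomorphisms coincide. Since $M$ is connected, the lemma follows.
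\end{proof}

Now let $g\in\cU$, and let $\phi$ be a $C^1$ diffeomorphism commuting with $\Phi_T$, where $T>0$. It permutes the sinks, the sources, and their basins. For a sink or source $s$ put
$$P_s=E_{\phi(s)}\circ\phi\circ E_s^{-1},\qquad A_s=DP_s(0).$$
We mark with a prime the objects attached to $\phi(s)$. Since $A_se^{TL}=e^{TL'}A_s$ and $L,L'$ are diagonalizable over $\RR$, we have $A_sL=L'A_s$.

\begin{lemma}\label{lem:affine}
If $q$ is a source and $v\in V_q$ is fast, then $P_q(z+v)=P_q(z)+A_qv$ for all $z$. If $p$ is a sink and $\eta'\in V_{\phi(p)}^*$ is slow, then $\eta'\circ P_p=\eta'A_p$, and this covector is slow.
\end{lemma}

\begin{proof}
Let $t\to+\infty$ through multiples of $T$. Put $u(z)=DP_q(z)v-A_qv$. Differentiating $P_q\Psi_t=\Psi'_tP_q$ and using \eqref{eq:fastslow}, we get
$$u(z)=e^{-\lambda t}D\Psi'_t(\Psi'_{-t}P_qz)\,u(\Psi_{-t}z).$$
Along the backward curve of $P_qz$, the matrix of the variational equation is $L'$ plus an integrable term. So $e^{-\lambda t}D\Psi'_t(\Psi'_{-t}P_qz)$ is bounded, by Gronwall's inequality. Since $u(\Psi_{-t}z)\to u(0)=0$, we get $u=0$. This proves the first assertion.

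At a sink the same estimate gives $|\Psi_tz|=O(e^{\mu t})$. The covector $\eta'A_p$ is slow because $A_pL=L'A_p$. Therefore
$$\eta'(P_pz)=e^{-\mu t}\eta'(P_p\Psi_tz)=e^{-\mu t}\big(\eta'A_p\Psi_tz+o(e^{\mu t})\big)=\eta'A_pz+o(1).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:witness}
Suppose that $M$ is compact and that $g\in\cU$ is not rigid. Let $m\geq1$. There exist sources $q,q'$, sinks $p,p'$, points
$$x_1,\dots,x_m\in W(q)\cap W(p),\qquad x_{m+1},\dots,x_{2m}\in W(q')\cap W(p'),$$
vectors $z,v\in V_q$ and $z',v'\in V_{q'}$, and slow covectors $\eta\in V_p^*$ and $\eta'\in V_{p'}^*$ with the same eigenvalue $\mu$, such that for $1\leq i\leq m$:
\begin{enumerate}
\item[(W1)] $E_q(x_i)=z+iv$ and $E_{q'}(x_{m+i})=z'+iv'$;
\item[(W2)] $\eta(E_px_i)=\eta'(E_{p'}x_{m+i})\neq0$;
\item[(W3)] no $x_j$ with $j\neq i$ and $1\leq j\leq 2m$ lies in the $(\Gamma\times\RR)$-orbit of $x_i$.
\end{enumerate}
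\end{lemma}

\begin{proof}
Take a nonstandard $\phi$ as above. Let $\Omega$ be the set of points lying both in the basin of a source and in the basin of a sink. It is open and dense, and $\Gamma\times\RR$ acts properly on it.

We claim that $\phi$ moves some point of $\Omega$ off its $(\Gamma\times\RR)$-orbit; compare the treatment of sinks in \cite{O}. Suppose not. Let $x\in\Omega\cap W(p)$, with $p$ a sink, and write $\phi(x)=\gamma\Phi_t(x)$. Then $\gamma^{-1}\phi$ fixes $p$. Let $A$ be its derivative at $p$ in the chart $E_p$. Lemma \ref{lem:affine} gives $\eta A(E_px)=e^{\mu t}\eta(E_px)$ for every slow $\eta$. For a dense set of $x$ some slow $\eta$ is nonzero at $E_px$, and then $e^{\mu t}$ is an eigenvalue of $A$. So finitely many pairs $(\gamma,t)$ suffice on a dense subset of $M$. By Lemma \ref{lem:glue}, $\phi$ is standard, a contradiction.

By properness, the points of $\Omega$ moved off their orbits form an open set. Choose a source $q$ and a sink $p$ such that this set meets $W(q)\cap W(p)$. Put $q'=\phi(q)$ and $p'=\phi(p)$. Take a fast $v\neq0$ in $V_q$, a slow $\eta'\neq0$ in $V_{p'}^*$, and $\eta=\eta'A_p$.

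The generator of $\Psi_t$ on $V_q$ is polynomial with invertible linear part. Since $n\geq2$, it is parallel to $v$ only on a proper algebraic subset. So we can choose $x\in W(q)\cap W(p)$, moved off its orbit, such that $\Gamma_x$ is trivial, $\eta(E_px)\neq0$, and $v$ is not tangent to the flow at $z=E_q(x)$.

Rescale $v$ to be very short, and put $x_i=E_q^{-1}(z+iv)$ and $x_{m+i}=\phi(x_i)$. Lemma \ref{lem:affine} gives (W1) and (W2). Since the action is proper and is free at $x$, a small transversal to the flow at $x$ meets each orbit at most once. Also, orbits passing near $x$ do not pass near $\phi(x)$. This gives (W3).
\end{proof}

\section{Transition maps and their interpolants}\label{s:interpolation}

\subsection{The maps $H_e$ and $\theta_e$}
An \emph{edge} is a nonconstant integral curve of $\nabla^{g_0}f$ joining two of the chosen critical points. The stabilizer $\Gamma_e$ of an edge $e$ fixes it pointwise, because $f$ is invariant and injective on $e$. Fix a list of edges $e_1,\dots,e_\ell$, with repetitions allowed, such that $\ell|\Gamma|\leq r$. Let $\cE$ be the set of their $\Gamma$-translates.

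Let $e\in\cE$ go from $s$ to $s'$. Choose a point of $e$ in the set $U^+$ at $s$, and a point of $e$ in the set $U^-$ at $s'$, compatibly with $\Gamma$. Apply the charts $E^+$ and $E^-$ of $g_0$ to these points. Let $D_e\subset V_s$ and $D'_e\subset V_{s'}$ be the affine hyperplanes through the two images, orthogonal there to the image of $e$. Taking these images as origins, we regard $D_e$ and $D_e'$ as orthogonal representations of $\Gamma_e$.

For $g$ close to $g_0$, the local inverses of the charts of $g$ map neighborhoods of the origins in $D_e$ and $D_e'$ onto hypersurfaces $\Sigma_e$ and $\Sigma'_e$ transverse to $\nabla^gf$. The integral curve through the point of $\Sigma_e$ with coordinate $d$ reaches $\Sigma'_e$ after a time $\theta^g_e(d)$, at a point with coordinate $H^g_e(d)$. Both functions are $C^r$ in $(g,d)$ near $(g_0,0)$, and the families $(H^g_e)_{e\in\cE}$ and $(\theta^g_e)_{e\in\cE}$ are $\Gamma$-equivariant.

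\subsection{The map $\Delta$}
Let $h$ be a $C^{\nu-1}$ map on a convex open subset of a vector space, and let $d_0,\dots,d_{\nu-1}$ be points of this subset, not necessarily distinct. The \emph{Kergin interpolant} of $h$ at these nodes is the polynomial
$$d\mapsto\sum_{j=0}^{\nu-1}\int D^jh\Big(d_0+\sum_{i=1}^jt_i(d_i-d_0)\Big)(d-d_0,\dots,d-d_{j-1})\,dt_1\cdots dt_j,$$
where the $j$-th integral is over the simplex $t_i\geq0$, $\sum t_i\leq1$. It has degree less than $\nu$, it does not depend on the order of the nodes, and it is natural under affine maps. At a node repeated $j+1$ times it has the same $j$-jet as $h$. See \cite{Ke,MM}.

Put $\cC=D_{e_1}\times\dots\times D_{e_\ell}$. A point $c\in\cC$ determines a list of nodes in each $D_e$, namely the points $\gamma c_j$ for all pairs $(\gamma,j)$ with $\gamma e_j=e$. Let $\nu_e\leq r$ be the length of this list. Let $\cP$ and $\cQ$ be the spaces of equivariant families of polynomial maps $H_e:D_e\to D'_e$ and $\theta_e:D_e\to\RR$ respectively, of degree less than $\nu_e$. Interpolation at the nodes, denoted $\Ke_c$, preserves equivariance. So near $(g_0,0)$ we have a $C^1$ map
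$$\Delta(g,c)=\big(c,\ a(g),\ \Ke_cH^g,\ \Ke_c\theta^g\big)\in\cC\times\cA\times\cP\times\cQ.$$
The next lemma is proved in Appendix \ref{s:appendix}.

\begin{lemma}\label{lem:submersion}
There is a finite dimensional space $G\subset\cT$ of compactly supported tensors such that the map $G\times\cC\ni(w,c)\mapsto\Delta(g_0+w,c)$ is a submersion at $(0,0)$.
\end{lemma}

\subsection{The sets $\cB(Z)$}
Choose a closed $C^K$-ball $\cN\subset\cT$ around $g_0$ and a compact neighborhood $\cC_0$ of $0\in\cC$. We take them so small that, at every point of a neighborhood of $\cN\times\cC_0$, the map $\Delta$ is defined and its derivative is surjective on $G\times\cC$.

\begin{lemma}\label{lem:avoid}
Let $Z\subset\cC\times\cA\times\cP\times\cQ$ be definable, and suppose that $\dim Z<\dim(\cA\times\cP\times\cQ)-k$. Then
$$\cB(Z)=\{g\in\cN:\Delta(g,c)\in\overline Z\text{ for some }c\in\cC_0\}$$
is closed. If $(g_u)_{u\in\Lambda}$ is a smooth family in $\cT$ with $\dim\Lambda\leq k$, then for almost every $w\in G$ no $g_u+w$ belongs to $\cB(Z)$.
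\end{lemma}

\begin{proof}
The set is closed because $\cC_0$ is compact. Treating the interior and the boundary separately, we may assume that $\Lambda$ has no boundary. The set $\overline Z$ is a finite union of $C^1$ submanifolds of codimension greater than $k+\dim\cC$. The map $(u,w,c)\mapsto\Delta(g_u+w,c)$ is a $C^1$ submersion on an open set containing all triples with $g_u+w\in\cN$ and $c\in\cC_0$. The preimage of $\overline Z$ in this open set is a finite union of $C^1$ submanifolds of dimension less than $\dim G$. Its projection to $G$ therefore has measure zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

Let $M$ be compact and let $k=\dim\Lambda$. Fix an arbitrary $g_0\in\Met^\Gamma$, put
$$m=k+6n+2,\qquad r=2m\,|\Gamma|\,|\Crit(f)|,$$
and construct the charts of Section \ref{s:models}.

A \emph{chain} is a sequence of consecutive edges leading from a source to a sink. Fix chains $b_1,\dots,b_m$ from a source $q$ to a sink $p$, and chains $b_{m+1},\dots,b_{2m}$ from a source $q'$ to a sink $p'$. Apply Section \ref{s:interpolation} to the list of all their edges. A point $c\in\cC$ then has one component $c_{i,e}\in D_e$ for each $i$ and each edge $e$ of $b_i$.

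\subsection{The definable set $Z$}
Consider a point $(c,a,H,\theta)$ of $\cC\times\cA\times\cP\times\cQ$ together with parameters
$$\pi=(z,v,z',v',\eta,\eta',\mu)\in V_q^2\times V_{q'}^2\times V_p^*\times V_{p'}^*\times(\RR\setminus\{0\}).$$
Put $z_i=z+iv$ and $z_{m+i}=z'+iv'$ for $1\leq i\leq m$. Let $Z$ be the set of $(c,a,H,\theta)$ for which one can choose $\pi$ and the auxiliary variables below so that (Z1)--(Z4) hold. The maps $\Psi_t$ and $F_t$ are those determined by $a$ at the relevant critical point.

\begin{enumerate}
\item[(Z1)] If $e$ is the first edge of $b_i$, then $c_{i,e}=\Psi_{t_i}(z_i)$, where $t_i$ is an isolated solution of $\Psi_t(z_i)\in D_e$.

\item[(Z2)] If $e,e'$ are consecutive edges of $b_i$ meeting at $s$, then $c_{i,e'}=F_{\tau'}(\zeta)$. Here $(\zeta,\tau)\in V_s\times\RR$ is an isolated solution of
$$Q(\zeta)=0,\qquad F_{-\tau}(\zeta)=H_e(c_{i,e}),$$
and, for this $\zeta$, the number $\tau'$ is an isolated solution of $F_{\tau'}(\zeta)\in D_{e'}$.

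\item[(Z3)] Put $\Theta_i=t_i+\sum(\tau+\tau')+\sum_{e\in b_i}\theta_e(c_{i,e})$, where the first sum is over the intermediate critical points of $b_i$. Put $y_i=H_e(c_{i,e})$, where $e$ is the last edge of $b_i$. Then
$$e^{-\mu\Theta_i}\eta(y_i)=e^{-\mu\Theta_{m+i}}\eta'(y_{m+i})\neq0\qquad(1\leq i\leq m).$$

\item[(Z4)] The following linear forms on $\cQ$ are independent:
$$l_i(\vartheta)=\sum_{e\in b_i}\vartheta_e(c_{i,e})-\sum_{e\in b_{m+i}}\vartheta_e(c_{m+i,e})\qquad(1\leq i\leq m).$$
\end{enumerate}

\begin{lemma}\label{lem:dim}
The set $Z$ is definable, and $\dim Z<\dim(\cA\times\cP\times\cQ)-k$.
\end{lemma}

\begin{proof}
Let $\widetilde Z$ be the set of solutions of (Z1)--(Z4), with $\pi$ and the auxiliary variables retained. It is definable, and $Z$ is a projection of it.

Fix $(a,H,\pi)$. An equation has at most countably many isolated solutions. So, proceeding along each chain, (Z1) and (Z2) leave countably many possibilities for $c$ and the auxiliary variables. For each possibility, (Z3) prescribes the values $l_i(\theta)$. By (Z4) this confines $\theta$ to an affine subspace of codimension $m$. Hence
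$$\dim\widetilde Z\leq\dim(\cA\times\cP)+(6n+1)+\dim\cQ-m,$$
and $m-(6n+1)=k+1$.
\end{proof}

\begin{lemma}\label{lem:inZ}
Let $g\in\cN$, let $x_1,\dots,x_{2m}$ be as in Lemma \ref{lem:witness} with the present $q,q',p,p'$, and let $o_i$ be the integral curve of $x_i$. Suppose that for some $c\in\cC_0$ each $o_i$ crosses $\Sigma_e$ at the point with coordinate $c_{i,e}$, for every edge $e$ of $b_i$. Then $\Delta(g,c)\in Z$.
\end{lemma}

\begin{proof}
Take $\pi$ from Lemma \ref{lem:witness}. The interpolants agree with $H^g$ and $\theta^g$ at the nodes, so we may check the conditions using the true transition maps.

Let $t_i$ be the time from $x_i$ to the first hypersurface of $b_i$. Then (Z1) follows from (W1) and the transversality of this hypersurface to the flow.

For (Z2), let $\zeta$ be the unique point of $o_i$ on the level $f(s)$. Write the crossings of $o_i$ with $\Sigma_e'$ and $\Sigma_{e'}$ as $\Phi_{-\tau}\zeta\in U^-$ and $\Phi_{\tau'}\zeta\in U^+$. By \eqref{eq:decay}, $\zeta$ lies in the Morse ball of $s$. By the definition of the charts,
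$$E^-(\Phi_{-\tau}\zeta)=F_{-\tau}(\zeta),\qquad E^+(\Phi_{\tau'}\zeta)=F_{\tau'}(\zeta).$$
This gives the equations in (Z2). The two identities also hold for all nearby $\zeta,\tau,\tau'$ with $Q(\zeta)=0$. Now $E^-$ is locally injective, the map $(\zeta,\tau)\mapsto\Phi_{-\tau}\zeta$ is injective on such pairs, and $\Sigma_{e'}$ is transverse to the flow. So the solutions are isolated.

The number $\Theta_i$ is the time from $x_i$ to the last hypersurface of $b_i$. By \eqref{eq:fastslow}, condition (Z3) is therefore (W2).

For (Z4), fix $i\leq m$ and let $e$ be the first edge of $b_i$. A node $\gamma c_{j,e'}\in D_e$ corresponds to a point of $\gamma o_j$. By (W3), the nodes with $j=i$ are different from the nodes with $j\neq i$. Take a smooth $\Gamma_e$-invariant function on $D_e$ equal to $1$ at the former and $0$ at the latter. Interpolate it, extend it equivariantly to the translates of $e$, and extend it by zero to the other edges. This gives $\vartheta\in\cQ$ with $l_i(\vartheta)=1$ and $l_j(\vartheta)=0$ for $j\neq i$.
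\end{proof}

\subsection{End of the proof}
We use the compactness of broken gradient lines, which needs no transversality. Parametrize integral curves and chains by the value of $f$. Their speed is at most a constant times $\operatorname{dist}(f,f(\Crit f))^{-1/2}$, uniformly for $g$ near $g_0$, so the Arzel\`a--Ascoli theorem applies. It shows that the set of chains is compact in the Hausdorff metric. It also shows that, as $g\to g_0$, all integral curves of $\nabla^gf$ from a source to a sink become uniformly close to this set.

If $g$ is close enough to $g_0$ and $(o_1,\dots,o_{2m})$ is close enough to $(b_1,\dots,b_{2m})$, then the crossing hypothesis of Lemma \ref{lem:inZ} holds. By compactness, finitely many tuples of chains suffice for all $g$ near $g_0$ and all tuples of curves given by Lemma \ref{lem:witness}. So $g_0$ has an open neighborhood in which every nonrigid metric belongs to one of finitely many sets $\cB(Z)$. These sets are closed, so they also contain every metric of this neighborhood that lies outside $\Met_f$.

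Now let $g_0$ vary. Since $\cT$ is second countable, $\Met^\Gamma\setminus\Met_f$ is covered by countably many sets $\cB(Z)$, each with $Z$ as in Lemma \ref{lem:dim}. For each of them, consider
$$\{w\in\cT: g_u+w\notin\cB(Z)\text{ for all }u\in\Lambda\}.$$
This set is open because $\Lambda$ is compact. It is dense by Lemma \ref{lem:avoid}, applied to the translates of the family. By Baire's theorem the intersection of these sets contains arbitrarily small $w$. For such $w$ every $g_u+w$ is a metric and belongs to $\Met_f$.

Taking $\Lambda$ to be a point shows that $\Met_f$ is dense. Finally, a map from a sphere to the open set $\Met_f$ is homotopic to a smooth one, which extends smoothly over the disc with values in the convex set $\Met^\Gamma$. A small translate of this disc lies in $\Met_f$, and a small translation does not change the homotopy class of the boundary. So $\Met_f$ is weakly contractible. \qed

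\section{Proof of Theorem \ref{thm:open}}\label{s:open}

There may now be no sinks. Instead of curves from a source to a sink, we use jets along curves from a source to the first critical level that it reaches.

\subsection{Short curves}
Given two critical points in different $\Gamma$-orbits, the linear parts of $\nabla^gf$ at them have different spectra for an open and dense set of $g$. So for a residual set of $g$, open and dense if $\Crit(f)$ is finite, every automorphism maps each critical point into its own $\Gamma$-orbit. Call automorphisms with this property \emph{admissible}.

For a source $q$, let $\cB_q$ be the set of $g$ with complete gradient having an admissible automorphism $\phi$ that fixes $q$ and agrees on $W(q)$ with no standard diffeomorphism. As $f$ is proper and bounded below, the closures of the basins of the sources form a locally finite cover of $M$. By Lemma \ref{lem:glue} it suffices to prove that each $\cB_q$ is nowhere dense.

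Let $b$ be the supremum of the $b'>f(q)$ such that $q$ is the only critical point in its component of $\{f<b'\}$. It is finite, because $M$ is connected and there is a second critical point. Let $U$ be the component of $\{f<b\}$ containing $q$. Then $U\subset W(q)$ for every $g$. The compact set $\overline U$ contains a critical point of level $b$, for otherwise $b$ could be increased. In a Morse chart at that point, $U$ contains a component of the cone $\{Q<0\}$, and each such component meets the stable manifold.

So for every $g$ there are integral curves from $q$ to a critical point of level $b$. Call these curves \emph{short}. They lie in $U$, so they cannot break: if $g_j\to g_0$, any sequence of short curves of the $g_j$ has a subsequence converging to a short curve of $g_0$. Admissible automorphisms fixing $q$ permute the short curves.

\subsection{An equation on jets}
Assume that, at each critical point of level at most $b$, the distinct eigenvalues of $D\nabla^{g_0}f$ are linearly independent over $\mathbb Q$. Such metrics $g_0$ are dense, as one sees by rescaling the metric on the eigenspaces. So it is enough to show that $\cB_q$ is nowhere dense in a neighborhood of $g_0$. Put
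$$m=n^2+4n,\qquad \rho=\omega+2m|\Gamma|,\qquad r=2(\rho+1)|\Gamma|,$$
where $\omega$, which depends only on $n$ and $|\Gamma|$, is defined in the proof of Lemma \ref{lem:rank}. Apply Section \ref{s:models} to the critical points of level at most $b$. Each $J_{\lambda_i}(a)$ is now spanned by components of $\xi$, so $\Psi_t=e^{tL}$.

Let $g\in\cB_q$ be close to $g_0$, with automorphism $\phi$. Let $s$ be one of the chosen critical points and let $s'=\phi(s)\in\Gamma s$. Pullback by $\phi$ intertwines the derivations $B_a$ at $s'$ and $s$. Hence
$$\xi'\circ\phi=A_s\xi+O(|z|^{N+1})$$
for a linear map $A_s$ with $A_sL=L'A_s$.

At each point of the stable manifold of $s$, the $r$-jet of $e^{-tL}\xi\Phi_t$ converges as $t\to\infty$. Denote the limit by $\widehat E_s$. In $U^-$ it is the jet of $E^-$. By \eqref{eq:remainder} we have $\widehat E_s(\Phi_tx)=e^{tL}\widehat E_s(x)$ as jets in $(t,x)$. The estimate \eqref{eq:remainder} applies equally to $e^{-tL'}(\xi'\phi-A_s\xi)\Phi_t$, so
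\begin{equation}\label{eq:linear}
\widehat E_{s'}\circ\phi=A_s\widehat E_s.
\end{equation}
The same argument with time reversed shows that $A=E_q\phi E_q^{-1}$ is linear.

Choose a short curve $o$ of $g$, ending at $s$, and let $o'=\phi(o)$. Composing $\phi$ with an element of $\Gamma_q$, we may assume that either $o'\notin\Gamma o$ or $o'=o$. For a pair of short edges $e,e'$, apply Section \ref{s:interpolation} to the list made of $\rho+1$ copies of $e$ and $\rho+1$ copies of $e'$. By compactness, we can choose $(e,e')$ from a finite set independent of $g$ so that the following holds. The curves $o,o'$ have the same endpoints as $e,e'$, and they cross $\Sigma_e,\Sigma_{e'}$ at points with coordinates $c,c'$ such that
$$\bar c=(c,\dots,c,c',\dots,c')\in\cC_0.$$
When $o'=o$ we can take $e'=e$ and $c'=c$.

Composing $\phi$ with a time of the flow, we may assume that $Ac=c'$. For $d\in D_e$ near $c$ write
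$$Ad=e^{\sigma(d)L}\widehat A(d),\qquad \widehat A(d)\in D_{e'},\qquad\sigma(c)=0.$$
Then $\sigma$ is analytic and $\widehat A$ is an analytic local diffeomorphism. Since $E^-$ does not vanish, some eigencovector $\eta'$ of $L'$ is nonzero at $H^g_{e'}(c')$. Let $\mu$ be its eigenvalue and put $\eta=\eta'A_s$. Applying $\eta'$ to \eqref{eq:linear} at the point $E_q^{-1}(d)$, we find that $H=H^g$ and $\theta=\theta^g$ satisfy
\begin{equation}\label{eq:jets}
\theta_e-\theta_{e'}\circ\widehat A=-\sigma+\frac1\mu\log\frac{\eta\circ H_e}{\eta'\circ H_{e'}\circ\widehat A}\qquad\text{as $\rho$-jets at }c.
\end{equation}
Their interpolants at $\bar c$ have the same $\rho$-jets at $c$ and $c'$, so they satisfy \eqref{eq:jets} too.

\begin{lemma}\label{lem:rank}
The linear map sending $\vartheta\in\cQ$ to the $\rho$-jet of $\vartheta_e-\vartheta_{e'}\circ\widehat A$ at $c$ has rank at least $m$.
\end{lemma}

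\begin{proof}
By interpolation we may use any equivariant family of smooth functions in place of $\vartheta$. Let $\Gamma_c$ be the stabilizer of $c$ in $\Gamma_e$. Any $\Gamma_c$-invariant germ at $c$ extends to such a family, supported near the $\Gamma$-translates of $(e,c)$. If $o'\notin\Gamma o$, the germs $|d-c|^{2j}$ with $0\leq j<m$ prove the lemma.

Suppose that $o'=o$. We claim that it is not true that $\widehat A(d)\in\Gamma_cd$ for all $d$ near $c$. Otherwise $\widehat A$ would agree with some $\gamma\in\Gamma_c$ on an open set. Then $\gamma^{-1}Az=e^{t(z)L}z$ on an open subset of $V_q$. Projecting to an eigenspace of $L$ shows that $t(z)$ takes finitely many values on a dense part of that subset. So $A=\gamma e^{tL}$ for some $t$, contrary to the choice of $\phi$.

The $\Gamma_c$-invariant polynomials of degree at most $|\Gamma|$ separate orbits, by Noether's bound. Hence there is such a polynomial $h$ with $h(c)=0$ for which the germ of $h\circ\widehat A-h$ at $c$ is nonzero.

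We bound the order of vanishing of this germ. Take affine coordinates on $V_q$ centered at $c$ in which $D_e$ is the first coordinate hyperplane. Then $A$ is linear, and the flow is generated by an affine vector field $Y$ with $Y_1(0)\neq0$. The Taylor coefficients of $h\circ\widehat A-h$ are universal polynomials in $1/Y_1(0)$ and the coefficients of $A$, $Y$ and $h$. By Hilbert's basis theorem they all lie in the ideal generated by those of order at most some $\omega=\omega(n,|\Gamma|)$. Thus $\ord_c(h\circ\widehat A-h)\leq\omega$.

For odd $j$ the form $(x^j-y^j)/(x-y)$ is positive definite. Therefore
$$\ord_c(h^j\circ\widehat A-h^j)=\ord_c(h\circ\widehat A-h)+(j-1)\ord_ch.$$
For $j=1,3,\dots,2m-1$ these orders are distinct and at most $\rho$, so the corresponding $\rho$-jets are independent.
\end{proof}

\subsection{End of the proof}
For each of the finitely many pairs $(e,e')$, let $Z$ be the set of all $(\bar c,a,H,\theta)$, with $\bar c$ of the above form, for which there exist $A\in\GL(V_q)$, covectors $\eta,\eta'$ and $\mu\neq0$ such that:
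\begin{itemize}
\item $Ac=c'$ and $Lc'$ is transverse to $D_{e'}$, so that $\sigma$ and $\widehat A$ are defined;
\item the quotient in \eqref{eq:jets} is defined and positive at $c$, and \eqref{eq:jets} holds;
\item the conclusion of Lemma \ref{lem:rank} holds.
\end{itemize}
The jets of $\sigma$ and $\widehat A$ are rational in $A,L,c$, so $Z$ is definable. The variables $c,c',A,\eta,\eta',\mu$ account for $m-1$ dimensions. Once they and $(a,H)$ are fixed, $\theta$ lies in an affine subspace of codimension at least $m$. So $\dim Z<\dim(\cA\times\cP\times\cQ)$.

By Lemma \ref{lem:avoid} with $k=0$, each $\cB(Z)$ is closed and has empty interior. This holds in the strong topology, because $G$ is finite dimensional and consists of compactly supported tensors. We have shown that near $g_0$ the set $\cB_q$ lies in the union of these finitely many sets. So it is nowhere dense there. \qed

\appendix

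\section{Varying the transition maps}\label{s:appendix}

We prove Lemma \ref{lem:submersion}. For $c=0$ the interpolants are the Taylor polynomials at the origin, of degree $\nu_e-1\leq r-1$. It suffices to show that the derivative of
$$g\mapsto(a(g),\Ke_0H^g,\Ke_0\theta^g)$$
at $g_0$ is surjective on smooth compactly supported invariant tensors. The component $a$ is linear and surjective. Variations supported outside the Morse balls change neither $a$ nor the charts. So it is enough to show that, for a given $e\in\cE$, such variations produce arbitrary $\Gamma_e$-equivariant variations of the $(r-1)$-jet of $(H_e,\theta_e)$ at $0$, without affecting the edges outside $\Gamma e$.

Choose $x\in e$ between $\Sigma_e$ and $\Sigma_e'$ and outside the closed Morse balls. Take a small $\Gamma_e$-invariant flow box around $x$, with smooth coordinates $(t,y)$ in which $\nabla^{g_0}f=\partial_t$ and $\Gamma_e$ acts linearly on $y$. We may assume that the box misses the Morse balls and the other edges of $\cE$, and that its distinct $\Gamma$-translates are disjoint. Let
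$$Y=\beta(t)\big(u(y)\partial_y+h(y)\partial_t\big),$$
where $\int\beta=1$, the map $u$ is equivariant, the function $h$ is invariant, and all three have small support. Extend $Y$ to a $\Gamma$-invariant vector field. By \eqref{eq:dual} there is a smooth path of invariant metrics with gradients $\nabla^{g_0}f+\delta Y$, all equal to $g_0$ outside the support of $Y$.

To first order in $\delta$, crossing the box replaces $y$ by $y+\delta u(y)$ and shortens the travel time by $\delta h(y)$. Consider the unperturbed flow. Let $H_0$ be its transition map from $D_e$ to $\{t=0\}$. Let $H_1$ and $\theta_1$ be its transition map and travel time from $\{t=0\}$ to $D_e'$. The variations of $H_e$ and $\theta_e$ are
$$(DH_1\cdot u)\circ H_0\qquad\text{and}\qquad(d\theta_1\cdot u-h)\circ H_0.$$
The maps $H_0$ and $H_1$ are equivariant $C^r$ local diffeomorphisms. So, choosing first the jet of $u$ and then that of $h$, we obtain any equivariant $(r-1)$-jets. \qed

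\section{Glossary}

\begin{center}
\begin{tabular}{lp{0.7\textwidth}}
$a$, $\cA$ & jets of the metric at the critical points, and their space (Section \ref{s:models})\\
$\cB(Z)$ & the closed set of metrics in Lemma \ref{lem:avoid}\\
$\cC$ & the space of configurations of nodes (Section \ref{s:interpolation})\\
$D_e$, $D_e'$ & coordinate spaces of the transversals $\Sigma_e$, $\Sigma'_e$ to an edge $e$\\
$\Delta$ & the map recording nodes, jets and interpolants\\
$E^\pm$, $E_s$ & charts near a critical point, and on a basin $W(s)$\\
$F_t$, $\Psi_t$, $\xi$ & the definable polynomial maps of Section \ref{s:models}\\
$H_e$, $\theta_e$ & transition map and travel time along $e$\\
$\cP$, $\cQ$ & the spaces of interpolants of $H$ and $\theta$\\
$\cT$ & smooth $\Gamma$-invariant symmetric $2$-tensors
\end{tabular}
\end{center}

\end{document}
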